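\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator*{\argmin}{argmin}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}

\title[Closures of tropical varieties of higher rank]{Tropical Varieties of Arbitrary Rank\\ and Their Euclidean Closures}
\author{Claude}
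\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decompose tropical varieties of any finite rank and codimension, together with their Euclidean closures, into products of ordinary polyhedra which satisfy the frontier condition.
In $d$ variables, $d+1$ polynomials suffice to cut out both sets.
For a hypersurface we show that the closure is homotopy equivalent to a wedge of spheres.
We find the maximal number of spheres for a given number of monomials, exactly for $d\geq4$ and up to constant factors for $d\leq3$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Tropicalisation turns a subvariety $X$ of a $d$-dimensional torus over a valued field into a polyhedral object $\cT(X)$.
If the value group is $\RR^m$, ordered lexicographically, then the points of $\cT(X)$ are real $m{\times}d$-matrices.
For $m\geq2$ this set is usually not closed in the Euclidean topology, and so there are two objects to study:
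\[
  \cT(X) \ \subseteq \ \overline{\cT(X)} \ \subseteq \ \RR^{m\times d} \enspace .
\]
Joswig and Smith described both in terms of ordinary polyhedra \cite[Theorem~3.13 and Corollary~3.14]{JS}.
They assume that $m=2$, and that $X$ is a hypersurface whose coefficients are convergent complex Hahn series with admissible partial evaluations.
They also point out that their polyhedra do not meet in common faces.
In this article we remove all these assumptions and explain how the polyhedra fit together.
For hypersurfaces this determines the homotopy type of the closure.

Of the two sets, the smaller one is the better understood.
Aroca \cite{Aroca} proved Kapranov's theorem in higher rank.
For the fundamental theorem in any codimension see Maxwell and Smith \cite{MaxwellSmith} and Dobrowolski, Gallinaro and Mennuni \cite[Theorem~1.12]{DGM}.
Computing $\cT(X)$ row by row, through iterated initial degenerations, occurs in work of Banerjee \cite{Banerjee} and of Kaveh and Manon \cite{KM}.
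Iriarte \cite{Iriarte} described tropical hypersurfaces of any finite rank as iterated fibrations, dual to layered regular subdivisions.
We claim no novelty for these descriptions of $\cT(X)$ itself.
As for the closure, Foster and Ranganathan \cite[\S2.3]{FR} identified it with Banerjee's tropicalisation, read in the Euclidean topology, and proved that it is path connected if $X$ is geometrically connected.
Chiriv\`i, Costa Cesari, Fang and Littelmann \cite[\S2]{CCFL} computed the closure of a single lexicographic cone.

After the preparations in Section~\ref{sec:polynomials}, we come to the structural results in Section~\ref{sec:decomposition}.
Theorem~\ref{thm:strata} constructs, in every rank, the coarsest refinement of the Joswig--Smith decomposition in which the closure of each cell is a union of cells.
For arrangements of hyperplanes this is the lexicographic stratification of Bj\"orner and Ziegler \cite{BZ}.
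Our first main result, Theorem~\ref{thm:main}, treats arbitrary varieties.
It shows that the fibres of $\overline{\cT(X)}$ over the first row are again closures of tropical varieties, of rank $m-1$.
It also gives a fundamental theorem for closures, with $d+1$ polynomials regardless of the rank.
An ordinary tropical basis is not enough for this.
The proof builds on the projection method of Bieri and Groves \cite{BG} and Hept and Theobald \cite{HT}.

Section~\ref{sec:homotopy} contains our second main result, Theorem~\ref{thm:wedge}.
The closure of a tropical hypersurface of any rank, with a $d$-dimensional Newton polytope, is homotopy equivalent to a wedge of $(d-1)$-spheres, and an explicit recursion counts them.

For a polynomial with $N$ terms there are at most $N-d-1$ spheres in rank one.
In Section~\ref{sec:count} we show that higher rank is very different.
By Theorem~\ref{thm:count}, the maximum over all ranks has order $N^2$ for $d=2$ and order $N^4$ for $d=3$.
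For $d\geq4$ it equals an alternating sum of Stirling numbers, which grows like $N^{2d}/(2^d d!)$.
Section~\ref{sec:remarks} discusses the limits of these results.

\section{Tropical polynomials of higher rank}\label{sec:polynomials}
\noindent
We order $\RR^m$ lexicographically, but all topological notions refer to the Euclidean topology.
An \emph{open cell} is the relative interior of a nonempty convex polyhedron.
A point $p\in\RR^{m\times d}$ has rows $p_1,\dots,p_m$, and we write $p=(w,p')$ to split off the first row.
For inductions we allow $m=0$, in which case $\RR^{m\times d}$ is a single point.

\subsection{Pieces and tiles}
A \emph{tropical polynomial of rank $m$} is a pair $F=(A,c)$, where the \emph{support} $A\subset\ZZ^d$ is finite and nonempty, and $c=(c_1,\dots,c_m)\colon A\to\RR^m$.
Its \emph{terms} are the maps $p\mapsto c(a)+pa\in\RR^m$ for $a\in A$.
Put $A_0(p)=A$ and
\[
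  A_j(p) \ = \ \argmin_{a\in A_{j-1}(p)} \bigl(c_j(a)+\langle a,p_j\rangle\bigr) \quad \text{for } 1\leq j\leq m \enspace .
\]
So $A_m(p)$ labels the lexicographically minimal terms, and the \emph{tropical hypersurface} $\cT(F)$ is the set of points with $|A_m(p)|\geq2$.
For fixed $j\geq1$ the sets $A_j(p)$ are the cells of a polyhedral subdivision $\Delta_j=\Delta_j(F)$ of $A$.
Indeed, $\Delta_1$ is the regular subdivision with heights $c_1$, and $\Delta_j$ is the regular refinement of $\Delta_{j-1}$ with heights $c_j$; see \cite[\S2.3]{DRS}.

A \emph{piece} of $F$ is a maximal set on which $(A_1(p),\dots,A_m(p))$ is constant.
A \emph{tile} is the closure of a piece.
For $B\in\Delta_1$ consider the open cell $Q_B=\{w\in\RR^d \mid A_1(w)=B\}$, whose closure is $\{w \mid B\subseteq A_1(w)\}$.
Further, let
\[
  F_B \ = \ \bigl(B,\ (c_2,\dots,c_m)|_B\bigr) \enspace ,
\]
which has rank $m-1$.
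By definition, the pieces of $F$ are the products of the cells $Q_B$ with the pieces of $F_B$, and
\begin{equation}\label{eq:pieces}
  \cT(F) \ = \ \bigsqcup_{B\in\Delta_1} Q_B\times\cT(F_B) \enspace .
\end{equation}

Now let $\KK$ be an algebraically closed field, of any characteristic, with a surjective valuation $\val\colon\KK^\times\to\RR^m$.
Every field valued in $\RR^m$ has an extension of this kind, over which one tropicalises.
For a Zariski closed set $X\subseteq(\KK^\times)^d$ we put $\cT(X)=\val(X)$.
A nonzero Laurent polynomial $f=\sum\gamma_ax^a$ yields a tropical polynomial $\trop(f)$ with $c(a)=\val(\gamma_a)$, and we abbreviate $\cT(f)=\cT(\trop(f))$.
Kapranov's theorem in higher rank \cite{Aroca,MaxwellSmith} states that $\cT(f)$ is the image of the zero set of $f$ under $\val$.

\begin{remark}
For $m=2$, equation \eqref{eq:pieces} is the decomposition of \cite[Theorem~3.13]{JS}.
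There the coefficients are series in $t$ and $u$, and the second factor is obtained by substituting a real number for $t$.
That step needs a correction: each coefficient must first be replaced by its part of lowest order in~$t$.
For instance, take $\gamma=tu^3+t^2u^{-1}$ from \cite[Example~2.6]{JS}.
Then $\cT(x-\gamma)$ is the point $(1,3)$, whereas each positive substitution for $t$ gives $\gamma$ the order $-1$ in $u$.
Working with $F_B$ avoids this problem, and it requires no convergence.
\end{remark}

\subsection{Closures of lex-polyhedra}
A \emph{lex-polyhedron} is the solution set of finitely many lexicographic inequalities $q+pa\geq0$, where $a\in\ZZ^d$ and $q\in\RR^m$.
It is convex.
For cones, the next statement and the idea of its proof are in \cite[\S2]{CCFL}.

\begin{proposition}\label{prop:lex}
The closure of a nonempty lex-polyhedron $P\subseteq\RR^{m\times d}$ is a product of $m$ ordinary polyhedra in $\RR^d$.
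\end{proposition}
\begin{proof}
For each defining inequality $\ell\geq0$ let $\ell_{j(\ell)}$ be the first coordinate of $\ell$ which does not vanish identically on $P$.
Let $D$ be given by the equations $\ell_j=0$ for $j<j(\ell)$ and the inequalities $\ell_{j(\ell)}\geq0$.
If $\ell$ vanishes on $P$, we impose $\ell=0$ instead.
Each of these real conditions involves one row only, so $D$ is a product of polyhedra, and it contains $P$.
By averaging we find $q\in P$ at which all $\ell_{j(\ell)}$ are positive.
For $p\in D$ and $0<\epsilon\leq1$ the point $(1-\epsilon)p+\epsilon q$ lies in $P$.
Hence $D=\overline P$.
\end{proof}

An \emph{edge} of $F$ is a one-dimensional cell $e$ of $\Delta_m$.
Let $D_e$ be the closure of the lex-polyhedron $P_e=\{p \mid e\subseteq A_m(p)\}$.
Every cell with at least two points contains an edge.
Therefore
\begin{equation}\label{eq:edges}
  \overline{\cT(F)} \ = \ \bigcup_{e} D_e
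\end{equation}
is a union of at most $\binom{|A|}{2}$ products of polyhedra, whatever the rank.
For distinct $a,b\in A$ let $H_{ab}\subset\RR^{m\times d}$ be the affine subspace on which the two terms agree.
As the points of an edge $e$ are collinear and $P_e\neq\emptyset$, all pairs from $e$ give the same subspace.
We denote it by $H_e$; it contains $D_e$.

\section{Decomposing tropical varieties and their closures}\label{sec:decomposition}
\noindent
Several tiles can overlap above the same first row.
For this reason we work with a finite set $\cF$ of tropical polynomials of rank $m$, and we put
\[
  C(\cF) \ = \ \bigcup_{F\in\cF}\overline{\cT(F)} \enspace .
\]
Let $V(\cF)\subseteq\RR^d$ be spanned by the differences $a-b$, where $a$ and $b$ lie in the support of the same member of $\cF$.
We write $k(\cF)=\dim V(\cF)$.

For $m\geq1$ let $\Sigma(\cF)$ be the common refinement of the partitions $\{Q_B \mid B\in\Delta_1(F)\}$ for $F\in\cF$.
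Its parts are the open cells of a polyhedral complex with support $\RR^d$ and lineality space $V(\cF)^\perp$.
On a cell $Q\in\Sigma(\cF)$ the set $A_1(w)$ belonging to $F$ has a constant value $B_F(Q)$.
The central construction is the set
\[
  \cF^Q \ = \ \{F_B \mid F\in\cF,\ B\in\Delta_1(F),\ B\subseteq B_F(Q)\}
\]
of tropical polynomials of rank $m-1$.
In contrast with \eqref{eq:pieces}, it records all faces of $B_F(Q)$.
The following properties are immediate from the definitions.
\begin{enumerate}
\item[(P1)] The cell $Q$ is open in a translate of $V(\cF^Q)^\perp$; so $k(\cF^Q)=d-\dim Q$.
\item[(P2)] If $R\in\Sigma(\cF)$ lies in $\overline Q$, then $\cF^Q\subseteq\cF^R$.
\item[(P3)] If $\cF\subseteq\cG$, then each $R\in\Sigma(\cG)$ lies in some $Q\in\Sigma(\cF)$, and $\cF^Q\subseteq\cG^R$.
\end{enumerate}

\begin{definition}
The \emph{strata} of $\cF$ are the sets $Q\times S$, where $Q\in\Sigma(\cF)$ and $S$ is a stratum of $\cF^Q$.
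In rank zero the only stratum is the point.
\end{definition}

The strata partition $\RR^{m\times d}$, and each is a product of $m$ open cells.
A finite partition satisfies the \emph{frontier condition} if the closure of each part is a union of parts.

\begin{theorem}\label{thm:strata}
The strata of $\cF$ form the coarsest finite partition of $\RR^{m\times d}$ which satisfies the frontier condition and in which each piece of each $F\in\cF$ is a union of parts.
Moreover, for $m\geq1$,
\begin{equation}\label{eq:fibres}
  C(\cF) \ = \ \bigsqcup_{Q\in\Sigma(\cF)} Q\times C(\cF^Q) \enspace .
\end{equation}
\end{theorem}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.
By (P3) and induction, if $\cF\subseteq\cG$ then each stratum of $\cF$ is a union of strata of $\cG$.

Let $Q\times S$ be a stratum and $F\in\cF$.
As $F_{B_F(Q)}$ belongs to $\cF^Q$, the set $S$ lies in one of its pieces.
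So $Q\times S$ lies in a piece of $F$.
The closure of $Q\times S$ is the union of the sets $R\times\overline S$ over the cells $R\subseteq\overline Q$.
Here $\overline S$ is a union of strata of $\cF^Q$, and hence of strata of $\cF^R$ by (P2).
This proves the frontier condition.

In any partition with the two stated properties, each tile is a union of parts.
So, to see that ours is the coarsest, it suffices to show the following.
If $p=(w,p')$ and $q=(v,q')$ lie in the same tiles of the members of $\cF$, then they lie in the same stratum.
The tiles of $F$ are the products of the sets $\overline{Q_B}$ with the tiles of $F_B$, and the latter cover $\RR^{(m-1)\times d}$.
Hence $B\subseteq A_1(w)$ if and only if $B\subseteq A_1(v)$, for all $B\in\Delta_1(F)$.
Thus $w$ and $v$ lie in the same cell $Q\in\Sigma(\cF)$.
Then $p'$ and $q'$ lie in the same tiles of the members of $\cF^Q$, and induction applies.

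Finally, \eqref{eq:pieces} gives $\overline{\cT(F)}=\bigcup_B\overline{Q_B}\times\overline{\cT(F_B)}$.
A point of $Q$ lies in $\overline{Q_B}$ precisely when $B\subseteq B_F(Q)$.
This yields \eqref{eq:fibres}.
\end{proof}

\begin{example}\label{ex:line}
In all examples $m=2$ and $\val(u)=(0,1)$.
For $q\in\RR^2$ let $g_q=1+u^{-q_1}x_1+u^{-q_2}x_2$.
Over $w=0$ the fibre of $\cT(g_q)$ is the tropical line with vertex $q$, while the fibre of the closure consists of the three full lines spanned by its rays.
The added half-lines cut through pieces of $\trop(g_q)$, so the pieces violate the frontier condition.
The strata over $w=0$ are the $13$ cells of the arrangement of these three lines.
\end{example}

We turn to varieties of any codimension, with $m\geq1$.
The first coordinate $v_1$ of $\val$ is a valuation of rank one.
Its residue field $\KK'$ is algebraically closed, and the other coordinates of $\val$ induce a valuation of $\KK'$ onto $\RR^{m-1}$.
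For $w\in\RR^d$ choose $\tau\in(\KK^\times)^d$ with $\val(\tau)=(w,0)$.
The \emph{initial degeneration} $\ini_wX$ is the set of residues of the points $y/\tau$, where $y\in X$ and $v_1(y)=w$.
This is the zero set of the initial ideal \cite[Proposition~3.2.11]{MS}, so it is Zariski closed in the torus over $\KK'$.

\begin{theorem}\label{thm:main}
Let $X\subsetneq(\KK^\times)^d$ be Zariski closed.
There are nonzero Laurent polynomials $f_0,\dots,f_d$ vanishing on $X$ such that
\begin{equation}\label{eq:basis}
  \cT(X) \ = \ \bigcap_{i=0}^d\cT(f_i) \qquad\text{and}\qquad \overline{\cT(X)} \ = \ \bigcap_{i=0}^d\overline{\cT(f_i)} \enspace .
\end{equation}
Both sets are unions of strata of $\cF=\{\trop(f_0),\dots,\trop(f_d)\}$.
In particular, they are finite disjoint unions of products of $m$ open cells, and these satisfy the frontier condition.
For each $Q\in\Sigma(\cF)$ pick any $w\in Q$, and put $X_Q=\ini_wX$.
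Let $X^Q$ be the union of the varieties $X_R$ with $Q\subseteq\overline R$.
Then
\begin{equation}\label{eq:variety}
  \cT(X) \ = \ \bigsqcup_{Q} Q\times\cT(X_Q) \qquad\text{and}\qquad
  \overline{\cT(X)} \ = \ \bigsqcup_{Q} Q\times\overline{\cT(X^Q)} \enspace .
\end{equation}
\end{theorem}
\begin{proof}
A \emph{flat} is a set $p+L^m$, where $L\subseteq\RR^d$ is a linear subspace and $L^m$ comprises the matrices with rows in $L$.
We call $\dim L$ its dimension.
A nonempty intersection of flats is a flat.

\emph{Step 1: Covering by flats.}
Let $Y$ be an irreducible component of $X$, of dimension $n<d$.
For each set $J$ of $n+1$ variables choose a nonzero polynomial $g_J$ in these variables which vanishes on $Y$.
Select two distinct exponents $a_J,b_J$ of each $g_J$, and let $L$ be the orthogonal complement of all vectors $a_J-b_J$.
Since $L$ does not project onto any of the coordinate spaces $\RR^J$, we have $\dim L\leq n$.
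At each point of $Y$, two terms of each $g_J$ have the same valuation.
So $\cT(Y)$ is covered by finitely many flats $p+L^m$, at most one for each selection.
We call them the flats of $Y$.

\emph{Step 2: One projection.}
An integer $(n{+}1){\times}d$-matrix $\pi$ is \emph{good} for $Y$ if it has rank $n+1$ and is injective on $L$ for every selection.
It acts on $\RR^{m\times d}$ row by row, and it defines a homomorphism of tori $\varphi\colon(\KK^\times)^d\to(\KK^\times)^{n+1}$.

We claim that $\varphi|_Y$ is finite.
Let $v$ be a valuation of the function field $\KK(Y)$ which is nonnegative on the pull-back of the coordinate ring of $(\KK^\times)^{n+1}$.
Then $v$ vanishes on $\KK^\times$ and on the coordinates of $\varphi$.
Since each $g_J$ is zero in $\KK(Y)$, the values $v(x_1),\dots,v(x_d)$ satisfy the integer linear equations of $L\cap\ker\pi=\{0\}$ for some selection.
The value group is torsion free, so all $v(x_i)$ vanish.
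By the valuative criterion the functions $x_i^{\pm1}$ are integral over the pulled back ring, which proves the claim.

Consequently $\varphi(Y)$ is the zero set of one Laurent polynomial $g$, and Kapranov's theorem gives $\cT(g)=\pi(\cT(Y))$.
The polynomial $f_{Y,\pi}=g\circ\varphi$ vanishes on $Y$.
Its terms correspond bijectively to those of $g$, whence $\cT(f_{Y,\pi})=\pi^{-1}\pi(\cT(Y))$.
The map $\pi$ is continuous and open, and it is a closed embedding on each flat of $Y$.
Therefore
\[
  \overline{\cT(f_{Y,\pi})} \ = \ \pi^{-1}\Bigl(\,\overline{\pi(\cT(Y))}\,\Bigr) \ = \ \pi^{-1}\pi\bigl(\,\overline{\cT(Y)}\,\bigr) \enspace .
\]
Let $\Omega(Y,\pi)$ be the union of the sets $\pi^{-1}\pi(\Lambda)\setminus\Lambda$, where $\Lambda$ runs through the flats of $Y$.
As $\pi$ is injective on each $\Lambda$, we obtain
\begin{equation}\label{eq:excess}
  \cT(f_{Y,\pi})\setminus\cT(Y) \subseteq \Omega(Y,\pi) \quad\text{and}\quad
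  \overline{\cT(f_{Y,\pi})}\setminus\overline{\cT(Y)} \subseteq \Omega(Y,\pi) \enspace .
\end{equation}

\emph{Step 3: Choosing $d+1$ projections.}
We choose good matrices $\pi_{i,Y}$, for $0\leq i\leq d$ and all components $Y$, such that
\[
  \Omega_i \ = \ \bigcap_{h<i}\,\bigcup_Y\Omega(Y,\pi_{h,Y})
\]
is covered by finitely many flats of dimension at most $d-i$, for $0\leq i\leq d+1$.
This is clear for $\Omega_0=\RR^{m\times d}$.
Suppose that such a cover of $\Omega_i$ is given.
Consider a flat $W$ of the cover and a flat $\Lambda=p+L^m$ of $Y$ with $W\not\subseteq\Lambda$.
Pick $q\in W\setminus\Lambda$ and a row $r$ of $q-p$ outside $L$.
We require $\pi=\pi_{i,Y}$ to be injective on $L+\RR r$, which has dimension at most $\dim Y+1$.
Together with being good, these are finitely many nonempty Zariski open conditions, so some integer matrix satisfies them.
Now $q\notin\pi^{-1}\pi(\Lambda)$, and thus $W\cap\pi^{-1}\pi(\Lambda)$ is empty or a flat of smaller dimension than $W$.
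These intersections cover $\Omega_{i+1}$, since pairs with $W\subseteq\Lambda$ contribute nothing.

In the end $\Omega_{d+1}$ is empty.
Put $f_i=\prod_Yf_{Y,\pi_{i,Y}}$.
In both parts of \eqref{eq:basis} the left hand side is contained in the right hand side, and by \eqref{eq:excess} the difference lies in $\Omega_{d+1}$.
This proves \eqref{eq:basis}.

\emph{Step 4: The decompositions.}
The claim about strata follows from \eqref{eq:basis} and Theorem~\ref{thm:strata}.
By the definition of $\ini_wX$, the fibre of $\cT(X)$ over $w$ is $\cT(\ini_wX)$.
By \eqref{eq:pieces} and \eqref{eq:basis} this fibre is constant on each $Q\in\Sigma(\cF)$.
That is the first part of \eqref{eq:variety}.
Taking closures gives $\overline{\cT(X)}=\bigcup_R\overline R\times\overline{\cT(X_R)}$, and collecting the fibres over $Q$ gives the second part.
\end{proof}

If $X$ is the zero set of a single polynomial $f$, we may take $f_0=\dots=f_d=f$.
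In general, the first identity in \eqref{eq:basis} does not imply the second.

\begin{example}
The polynomials $g_{(0,0)}$ and $g_{(1,2)}$ from Example~\ref{ex:line} have the single common zero $(-1-u,u)$.
Their tropical hypersurfaces meet only in its valuation, so they form a tropical basis.
Yet over $w=0$ their closures are two triples of concurrent lines, and these meet in six points.
\end{example}

\section{The homotopy type of the closure}\label{sec:homotopy}
\noindent
We call a cell of $\Sigma(\cF)$ \emph{bounded} if it is bounded modulo $V(\cF)^\perp$.
In rank zero put $b(\cF)=1$ if $k(\cF)=0$, and $b(\cF)=0$ otherwise.
In positive rank put
\begin{equation}\label{eq:recursion}
  b(\cF) \ = \sum_{Q\in\Sigma(\cF)\text{ bounded}} b(\cF^Q) \enspace .
\end{equation}
We have $b(\cF)=1$ whenever $k(\cF)=0$.
In rank one, $b(\cF)$ is the number of bounded regions in the complement of $C(\cF)$, and the next result is well known.
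By convention, the $(-1)$-sphere is empty, and a wedge of no spheres is a point.

\begin{theorem}\label{thm:wedge}
In every rank, $C(\cF)$ is homotopy equivalent to a wedge of $b(\cF)$ spheres of dimension $k(\cF)-1$.
In particular, if the Newton polytope of $f$ has dimension $d$, then $\overline{\cT(f)}$ is homotopy equivalent to a wedge of $(d-1)$-spheres.
\end{theorem}
\begin{proof}
Write $C=C(\cF)$ and $k=k(\cF)$.
The cases $m=0$ and $k=0$ are clear, and we use induction on $m$.
Put $E=\RR^{(m-1)\times d}$ and $C_Q=C(\cF^Q)\subseteq E$.
We factor out $V(\cF)^\perp$ in the first row, which does not affect homotopy types.
Then the closed cells of $\Sigma(\cF)$ are pointed polyhedra in $\RR^k$.
If $Q$ has dimension $s$, then $C_Q$ is equivalent to a wedge of $b(\cF^Q)$ spheres of dimension $k-s-1$, by (P1) and induction.
The subsets of $\RR^k\times E$ which occur below are finite unions of polyhedra, so all pairs can be triangulated.

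For a \emph{subcomplex} $W$, i.e., a closed union of cells of $\Sigma(\cF)$, let $Z_W=C\cup(W\times E)$.
Suppose that $W'=W\sqcup Q$ is a subcomplex, too.
By \eqref{eq:fibres}, the space $Z_{W'}$ arises from $Z_W$ by gluing in the pair
\[
  \Pi_Q \ = \ (\overline Q,\partial Q)\times(E,C_Q) \ = \ \bigl(\,\overline Q\times E,\ (\partial Q\times E)\cup(\overline Q\times C_Q)\bigr)
\]
along its subspace.

If $Q$ is unbounded, the pointed polyhedron $\overline Q$ deformation retracts onto $\partial Q$.
Then both spaces of $\Pi_Q$ deformation retract onto $\partial Q\times E$, and $Z_W\subseteq Z_{W'}$ is a homotopy equivalence.

If $Q$ is bounded, $(\overline Q,\partial Q)$ is an $s$-ball with its boundary.
Attaching $b(\cF^Q)$ balls of dimension $k-s$ to $C_Q$, one along each sphere, gives a contractible space.
That space is homotopy equivalent to $E$ relative to $C_Q$.
Hence $\Pi_Q$ is equivalent to a relative CW complex with $b(\cF^Q)$ cells, all of dimension $k$.

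Adding one cell $Q$ at a time, we see that each pair $(Z_W,C)$ is $(k-1)$-connected, and that its homology is free and concentrated in degree $k$.
Moreover, we get exact sequences
\begin{equation}\label{eq:exact}
  0 \longrightarrow H_k(Z_W,C) \longrightarrow H_k(Z_{W'},C) \longrightarrow H_k(\Pi_Q) \longrightarrow 0 \enspace .
\end{equation}
For $W=\RR^k$ the space $Z_W$ is contractible.
Thus $C$ is $(k-2)$-connected, and its reduced homology is free of rank $b(\cF)$, concentrated in degree $k-1$.
For $k\geq3$ the theorems of Hurewicz and Whitehead finish the proof.

For $k=1$, the set $C$ is the disjoint union of the sets $C_Q$ over the vertices~$Q$, so its components are contractible.
For $k=2$, the fibres over the vertices are equivalent to graphs, those over the one-dimensional cells are equivalent to finite sets, and all others are empty.
We obtain $C$ from the fibres over the vertices by attaching $\overline Q\times C_Q$ along $\partial Q\times C_Q$ for each one-dimensional cell~$Q$.
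So $C$ is equivalent to a graph.
In both cases the homology determines the homotopy type.
\end{proof}

\begin{example}\label{ex:conic}
Consider the conic $f=ux_1x_2+x_1+x_2+1$ from \cite[Example~3.17]{JS}.
The only bounded cell in the first row is the origin.
Over it, the four sides of the Newton square contribute the four lines bounding $[-1,0]^2$, and the square itself adds the diagonal from $(-1,-1)$ to $(0,0)$.
There are two bounded regions.
So $\overline{\cT(f)}$ is equivalent to a wedge of two circles, although the conic is rational.
\end{example}

The next lemma says that no sphere is filled in when we add polynomials.

\begin{lemma}\label{lem:injective}
Let $\cF\subseteq\cG$ with $k(\cF)=k(\cG)=k$.
Then the inclusion induces an injection $\widetilde H_{k-1}(C(\cF))\to\widetilde H_{k-1}(C(\cG))$.
In particular, $b(\cF)\leq b(\cG)$.
\end{lemma}
\begin{proof}
We identify these groups with the $k$th homology groups of the ambient space relative to $C(\cF)$ and $C(\cG)$.
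For $m=0$ or $k=0$ the two sets agree.
Otherwise we use induction on $m$ and the notation of the previous proof.
By \eqref{eq:exact} we may view each $H_k(Z_W,C(\cF))$ as a subgroup of the whole group, and likewise for $\cG$.

Given a class $\alpha\neq0$, choose a minimal subcomplex $W'$ of $\Sigma(\cF)$ with $\alpha\in H_k(Z_{W'},C(\cF))$.
Let $Q$ be a maximal cell of $W'$, of dimension $s$.
By \eqref{eq:exact} the image of $\alpha$ in $H_k(\Pi_Q)$ is not zero.
So $Q$ is bounded, and this image is a cross product $[Q]\times\alpha'$ with $0\neq\alpha'\in H_{k-s}(E,C(\cF^Q))$.

Choose an $s$-dimensional cell $R\in\Sigma(\cG)$ inside $Q$.
Then $W'$ is a subcomplex of $\Sigma(\cG)$ in which $R$ is maximal.
The class $[Q]$ maps to the generator $[R]$ of $H_s(\overline Q,\overline Q\setminus R)\cong H_s(\overline R,\partial R)$.
Hence, in the sequence \eqref{eq:exact} for $\cG$, $W'$ and $R$, the image of $\alpha$ maps to $[R]\times\alpha''$, where $\alpha''$ is the image of $\alpha'$ in $H_{k-s}(E,C(\cG^R))$.
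By (P1), (P3) and induction, $\alpha''\neq0$.
So the image of $\alpha$ is not zero.
\end{proof}

\section{Counting the spheres}\label{sec:count}
\noindent
Throughout this section $F=(A,c)$ has $N\geq d+1$ terms, and $\conv A$ has dimension $d$.
We write $b(F)$ for $b(\{F\})$.
Let $\mu(N,d)$ be the supremum of $b(F)$ over all such $F$, of all ranks.
Define
\[
  \beta(N,d) \ = \ \sum_{i=0}^d(-1)^{d-i}\genfrac{[}{]}{0pt}{}{N}{N-i} \enspace ,
\]
where the Stirling number $\genfrac{[}{]}{0pt}{}{N}{r}$ counts the permutations of $N$ letters with $r$ cycles.
Stirling numbers enter through generic sections of the braid arrangement, as in the work of Good and Tideman \cite{GT}.

\begin{theorem}\label{thm:count}
We have $\mu(N,d)\leq\beta(N,d)$.
For $d\geq4$ equality holds for all $N\geq d+1$, and it is attained in rank two.
In the remaining dimensions,
\[
  \mu(N,1)=N-2\,, \qquad \mu(N,2)=\Theta(N^2)\,, \qquad \mu(N,3)=\Theta(N^4) \enspace .
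\]
\end{theorem}

For low dimensions we need two lemmas.
A \emph{crossing} of $F$ is an ordered $d$-tuple $(e_1,\dots,e_d)$ of edges with linearly independent directions such that $D_{e_1}\cap\dots\cap D_{e_d}$ is not empty.

\begin{lemma}\label{lem:crossings}
For $d\geq2$ there are at least $b(F)$ crossings.
\end{lemma}
\begin{proof}
Let $\cG$ consist of $F$ and, for each edge, the restriction of $F$ to two points of that edge.
Then $C(\cG)=\bigcup_eH_e$.
Let $\mathcal N$ be the poset of nonempty sets $I$ of edges with $D_I=\bigcap_{e\in I}D_e\neq\emptyset$.
Let $\mathcal L$ be the poset of all nonempty subspaces $H_I=\bigcap_{e\in I}H_e$ with $I\neq\emptyset$, ordered by reverse inclusion.
Choose a point in each $D_I$ and in each member of $\mathcal L$, and extend affinely over chains.
By \eqref{eq:edges} and the nerve theorem \cite[\S10]{Bjorner}, this gives homotopy equivalences from the two order complexes to $\overline{\cT(F)}$ and $C(\cG)$.
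The map $I\mapsto H_I$ represents the inclusion, up to a straight line homotopy within the largest subspace of each chain.
By Lemma~\ref{lem:injective} it is injective on $H_{d-1}$.

The order complex of $\mathcal L$ has dimension $d-1$, so its top homology is a group of cycles.
Hence $b(F)$ is at most the number of $(d-1)$-simplices in the image.
Such a simplex comes from a chain $I_1\subset\dots\subset I_d$ in $\mathcal N$, where the directions in $I_i$ span a space of dimension $i$.
Pick $e_i\in I_i$ with independent directions.
This is a crossing, and it determines the simplex because $H_{I_i}=H_{e_1}\cap\dots\cap H_{e_i}$.
\end{proof}

\begin{lemma}\label{lem:three}
For $d=3$ the number of crossings is $O(N^4)$, uniformly in the rank.
\end{lemma}
\begin{proof}
For an edge $e$ let $j(e)\geq1$ be the first index $j$ such that $\conv e$ lies in the $2$-skeleton of $\Delta_j$.
For $i<j(e)$ there is only one set of the form $A_i(p)$ which contains $e$, and it is three-dimensional.
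For $i\geq j(e)$ every three-dimensional cell of $\Delta_i$ which contains $e$ has $e$ on its boundary.
We first show that
\begin{equation}\label{eq:visible}
  e \ \subseteq \ A_i(p) \quad\text{for all } p\in D_e \text{ and } i\leq j(e) \enspace .
\end{equation}
Suppose that $1\leq i\leq j(e)$ and $e\subseteq A_{i-1}(p)$.
By uniqueness, $A_{i-1}(q)=A_{i-1}(p)$ for all $q\in P_e$.
So the points of $e$ minimise $c_i(a)+\langle a,q_i\rangle$ over this fixed set.
This condition on $q$ is closed, and thus it holds for $p$.
Now \eqref{eq:visible} follows by induction on $i$.

Let $(e_1,e_2,e_3)$ be a crossing with common point $p$.
At the cost of a factor of three, assume that $j=j(e_3)$ is the largest of the three indices.
By \eqref{eq:visible} the sets $A_i=A_i(p)$ for $i<j$ are determined by $e_3$.
Choose a three-dimensional cell $B\in\Delta_j$ containing $A_j(p)$, and hence $e_3$.

There are $O(N^2)$ possible pairs $(e_3,B)$.
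To see this, refine $\Delta_m$ to a triangulation without new vertices.
Then $\conv B$ contains a tetrahedron with $\conv e_3$ as an edge, and the tetrahedron and this edge determine the pair.
The triangulation has at least twice as many triangles as tetrahedra.
So, by Euler's formula, it has no more tetrahedra than edges, and thus at most $\binom N2$.

It remains to show that, given $(e_3,B)$, there are at most $6N$ candidates for each $e\in\{e_1,e_2\}$.
The edges of $F$ on the boundary of a fixed $3$-polytope form a simple planar graph.
So at most $3|U|$ of them are contained in a given set $U\subseteq A$.
If $j(e)=j$, then $e$ lies on the boundary of $B$ by \eqref{eq:visible}, which leaves at most $3N$ candidates.

If $j(e)<j$, let $i<j$ be maximal with $e\subseteq A_i$.
Then $i\geq j(e)$ by \eqref{eq:visible}, so $e$ lies on the boundary of $A_i$.
Put $U_i=A_i\setminus A_{i+1}$ for $i<j-1$, and $U_{j-1}=A_{j-1}$.
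All terms labelled by $e$ agree at $p$, because $p\in H_e$.
Therefore $e\subseteq U_i$.
As the sets $U_i$ are disjoint, this leaves at most $3\sum_i|U_i|\leq3N$ further candidates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
\emph{The general upper bound.}
Let $\cG$ consist of $F$ and its restrictions to all pairs in $A$.
Then $C(\cG)=\bigcup H_{ab}$, and $b(F)\leq b(\cG)$ by Lemma~\ref{lem:injective}.
Choose a linear form $\lambda\colon\RR^m\to\RR$ which is injective on the rational span of $c(A)$, and put $h=\lambda\circ c$.
A system of equations $p(a-b)=c(b)-c(a)$ is solvable if and only if the right hand sides satisfy all rational linear relations among the vectors $a-b$.
So the subspaces $H_{ab}$ have the same nerve as the real hyperplanes
\begin{equation}\label{eq:arrangement}
  \{w\in\RR^d \mid h(a)+\langle a,w\rangle=h(b)+\langle b,w\rangle\} \enspace .
\end{equation}
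By the nerve theorem and Theorem~\ref{thm:wedge}, this arrangement has exactly $b(\cG)$ bounded regions.

Each region corresponds to a linear ordering of the $N$ affine functions $h(a)+\langle a,w\rangle$.
It is bounded if and only if the differences of consecutive slopes positively span $\RR^d$.
Hence the bounded regions persist under small real perturbations of the data $(a,h(a))$.
For generic data, \eqref{eq:arrangement} is a generic affine $d$-dimensional section of the braid arrangement in $\RR^N/\RR(1,\dots,1)$.
Its intersection poset is the partition lattice truncated above rank $d$, and so its characteristic polynomial is $\chi(z)=\sum_{i=0}^d(-1)^i\genfrac{[}{]}{0pt}{}{N}{N-i}z^{d-i}$.
By Zaslavsky's theorem \cite{Zaslavsky} the number of bounded regions is $(-1)^d\chi(1)=\beta(N,d)$.

\emph{The case $d\geq4$.}
The cyclic $d$-polytope with $N$ vertices is simplicial, and any two of its vertices span an edge.
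Both properties survive small perturbations.
After a rational perturbation and scaling, we obtain the vertex set $A\subset\ZZ^d$ of such a polytope and heights $h$ for which \eqref{eq:arrangement} is generic.
Take $m=2$ and $c=(0,h)$.
Then $\Sigma(\{F\})$ is the normal fan of $\conv A$, and its only bounded cell is the origin $o$.
The set $\{F\}^o$ contains the restrictions of $(A,h)$ to all pairs.
So $C(\{F\}^o)$ is the union of the hyperplanes \eqref{eq:arrangement}, and \eqref{eq:recursion} gives $b(F)=\beta(N,d)$.

\emph{The case $d=1$.}
There are at most $N-1$ edges, and each $D_e$ is a point.
In rank one, $N-1$ distinct points do occur.

\emph{The case $d=2$.}
By planarity there are at most $3N$ edges, so Lemma~\ref{lem:crossings} gives $b(F)\leq9N^2$.
Conversely, let $A$ be the vertex set of a lattice $N$-gon without parallel sides, where $N\geq4$.
Take $c=(0,h)$ with $h$ generic.
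The sides contribute $N$ lines to $C(\{F\}^o)$.
Three sides never form a cycle, so the height differences along them are independent, and no three of the lines are concurrent.
Lemma~\ref{lem:injective} yields $b(F)\geq\binom{N-1}{2}$.

\emph{The case $d=3$.}
Lemmas~\ref{lem:crossings} and~\ref{lem:three} give the upper bound.
For the lower bound let $N\geq5$, $a_i=(i,i^2,i^3)$ and $B_r=\{a_1,\dots,a_r\}$.
Take $A=B_N$ and $m=N-3$.
Let $c_1=0$, and let $c_2,\dots,c_m$ be the indicator functions of $a_N,a_{N-1},\dots,a_5$.
Put $\cF_N=\{F\}^o$ and $\cF_{r-1}=(\cF_r)^o$ for $r\geq5$.

By descending induction, $\cF_r$ contains a polynomial supported on each face of $B_r$, including $B_r$ itself.
Indeed, for $r\geq5$ its first height function is the indicator of $a_r$.
On $B_r$ this is minimised by the three-dimensional set $B_{r-1}$.
In particular, the origin is a cell of $\Sigma(\cF_r)$, so that $\cF_{r-1}$ is defined.

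By Gale's evenness condition, $\{a_i,a_r\}$ is an edge of the cyclic polytope $\conv B_r$ for all $i<r$.
So $\Sigma(\cF_r)$ refines the arrangement of the $r-1$ planes $\langle a_i-a_r,w\rangle=1$.
As no four of the points $a_i$ are coplanar, these planes are in general position.
They have $\binom{r-2}{3}$ bounded regions, each of which contains a three-dimensional cell of $\Sigma(\cF_r)$.
Now \eqref{eq:recursion} gives $b(\cF_r)\geq b(\cF_{r-1})+\binom{r-2}{3}$.
Summing over $5\leq r\leq N$ we obtain $b(F)=b(\cF_N)\geq\binom{N-1}{4}$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}
\noindent
Unlike Theorem~\ref{thm:main}, the wedge decomposition does not extend beyond hypersurfaces.
The product of two copies of the conic in Example~\ref{ex:conic} is an irreducible complete intersection of codimension two.
The closure of its tropicalisation is equivalent to a product of two wedges of two circles.
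This has nontrivial cup products, and so it is not equivalent to any wedge of spheres.

Passing to the closure can also lose information.
Let $U=\{(1,0),(0,1),(-1,-1)\}$, and consider the cubics $\prod_{q\in U}g_q$ and $\prod_{q\in U}g_{-q}$.
The closure of $\cT(g_q)$ consists of three half-planes, which depend only on $q_1$, $q_2$ and $q_1-q_2$, respectively.
Each of these functions takes the values $-1,0,1$ on both $U$ and $-U$.
So the two cubics give the same closure.
Their tropical curves differ, as only the second contains the zero matrix.

\begin{question}
Which tropical hypersurfaces of higher rank are determined by their Euclidean closures?
\end{question}

Two quantitative points remain open here.
Theorem~\ref{thm:count} gives only the order of growth for $d=2$ and $d=3$, and we have not shown that the number $d+1$ in Theorem~\ref{thm:main} is optimal.

\begin{question}
What are the exact values of $\mu(N,2)$ and $\mu(N,3)$, and which rank is needed to attain them?
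\end{question}

\end{document}
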